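# Potential Wells at Corners and Convexity of the Neumann Green Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle in a bounded convex domain with Neumann boundary conditions, bound to a movable potential well. First, we prove that for every attractive well the ground state energy is a strictly quasi-concave function of the position of the well. In a convex polytope, the energy is therefore minimal only if the well sits in a corner. For attractive wells of any shape and in any dimension, this answers a question that Klopp, Loss, Nakamura and Stolz raised for regular polygons. Second, we show that the Robin function of the Neumann Laplacian on a convex domain is uniformly convex, and hence has exactly one critical point. This proves the convex case of a conjecture of Kolokolnikov and Ward. Both results rest on an inequality of Prékopa type for the Neumann resolvent.

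## 1 Introduction and Main Results

We consider a particle in a convex container with Neumann walls, bound to a potential well whose position can be varied. An attractive well is drawn towards its mirror images in the walls, so the energy should be lowest when the well is pushed into a corner. Our aim is to prove this for walls that meet at arbitrary angles.

Roos and Seiringer [13] showed that a bound pair of particles sticks to the corner formed by orthogonal Neumann walls. They multiply the ground state of the problem with one wall fewer by an exponential $e^{-\gamma z}$. The eigenvalue equation then leaves a boundary term, whose gain is linear in $\gamma$, against a cost that is quadratic in $\gamma$.

A similar balance arises for a moving wall. When the wall moves by $s$, the old state $u$ is replaced by $u+sv$ to first order. Again a linear gain located at the wall competes with a quadratic cost. At zero energy a linear $v$ gives an explicit constant. In general we have no formula for a good $v$, and we instead bound the gain of the best one from below by duality.

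The position of a well in a Neumann domain was studied by Baker, Loss and Stolz [1], in order to find the bottom of the spectrum of the random displacement model. Apart from a degenerate case, they proved that "bubbles tend to the corners" if the container is a rectangular box and the well is reflection symmetric. For smooth convex containers, they proved that the well tends to the boundary. A quantitative version for boxes is in [8]. In [9, Section 11], Klopp, Loss, Nakamura and Stolz ask for a proof in regular polygons other than the square. They propose radial potentials of fixed sign as the natural class, and single out the equilateral triangle.

For a point-like well, the role of the energy is played by the regular part of the Neumann Green function on the diagonal, called the Robin function. It also governs the equilibrium position of a spike in the Gierer–Meinhardt model and the optimal position of a small trap [10, 11]. Kolokolnikov and Ward [10] conjectured that it has only one critical point in a simply connected planar domain. This fails for certain dumbbells [11]. To our knowledge the convex case has remained open, whereas the corresponding statement for Dirichlet conditions is well known [5, 6].

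All functions below are real-valued, and we work in the following setting.

**Assumption 1.1.** The set $\Omega\subset\mathbb R^d$ is non-empty, bounded, open and convex. The potential $q\in L^\infty(\mathbb R^d)$ has compact support and is not zero. The set of admissible positions
$$A=\{a\in\mathbb R^d:\ a+\operatorname{supp}q\subset\overline\Omega\}$$
is non-empty.

The set $A$ is compact and convex. If $\Omega$ is a polytope then so is $A$, and at a vertex of $A$ the well touches $d$ facets of $\Omega$ with linearly independent normals. Write $q_a=q(\cdot-a)$. The ground state energy
$$E(a)=\inf_{u\in H^1(\Omega),\ \|u\|_2=1}\int_\Omega\left(|\nabla u|^2+q_au^2\right)$$
is continuous on $A$. Our first result concerns attractive wells, with no condition on their shape or strength.

**Theorem 1.2.** *Let Assumption 1.1 hold and let $q\le0$. For all $a_0\ne a_1$ in $A$ and $0<t<1$,*
$$E\big((1-t)a_0+ta_1\big)>\min\{E(a_0),E(a_1)\}.$$
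*In particular, $E$ has exactly one maximizer, and every minimizer is an extreme point of $A$.*

If $\Omega$ is a regular polygon and $q$ is radial, then $A$ is a concentric regular polygon or a point. By symmetry we obtain the answer to the question in [9] for attractive wells.

**Corollary 1.3.** *Let $\Omega$ be a regular polygon and let $q\le0$ be radial. Then the minimizers of $E$ are exactly the corners of $A$, and the maximizer is its center.*

For wells of either sign we have the following result at weak coupling.

**Theorem 1.4.** *Let Assumption 1.1 hold, let $\Omega$ be a polytope, and let $\int q\neq0$. There is $\lambda_0>0$ such that for $0<|\lambda|<\lambda_0$ the ground state energy for the potential $\lambda q$ is minimized only at vertices of $A$.*

For $\kappa>0$, let $G_\kappa=G_\kappa^\Omega$ be the inverse of $-\Delta+\kappa^2$ on $\Omega$ with Neumann conditions. Let $G_0$ be the inverse of $-\Delta$ on functions of mean zero, extended by zero on the constants. Write the integral kernels as
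$$G_\kappa(x,y)=\Gamma_\kappa(x-y)+S_\kappa(x,y),$$
where $\Gamma_\kappa$ is the standard fundamental solution on $\mathbb R^d$. The Robin function is $R_\kappa(a)=S_\kappa(a,a)$.

**Theorem 1.5.** *Let $d\ge2$ and let $\Omega$ be bounded, open and convex. For every $\kappa\ge0$, the function $R_\kappa$ is strictly convex on $\Omega$ and has exactly one critical point. Moreover,*
$$\nabla^2R_0\ge|\Omega|^{-1}\,\mathbb I\quad\text{on }\Omega,$$
*so that the critical point of $R_0$ is non-degenerate.*

**Remark 1.6.** Tile the plane by equilateral triangles, and place one radial well $q\le0$ anywhere in each of them. By Neumann bracketing and Corollary 1.3, the spectrum lies above the value of $E$ at a corner. This value is attained by the configuration obtained from one well in a corner by repeated reflection, since the reflected ground state is a bounded solution on $\mathbb R^2$. This identifies the bottom of the spectrum for the displacement model on the triangular tiling.

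**Remark 1.7.** For repulsive wells we only prove Theorem 1.4. Whether Corollary 1.3 holds for strongly repulsive radial wells is left open.

The duality argument in Section 2.1 follows the proof of Prékopa's theorem by Brascamp and Lieb [4], in the form that Berndtsson [2] gave it for spaces of holomorphic functions. It uses the classical Weitzenböck formula for two-forms. What we believe to be new is the resulting inequality for the Neumann resolvent, Proposition 2.1, and its consequences.

We prove Theorem 1.2 in Section 2, and Theorems 1.4 and 1.5 in Section 3. The Appendix contains explicit examples and an approximation lemma.

## 2 Proof of Theorem 1.2

We keep the well fixed and move the domain. Fix $\kappa>0$ and write
$$Du=(D_0u,\dots,D_du)=(\kappa u,\partial_1u,\dots,\partial_du).$$
For $\rho\in L^2(\mathbb R^d)$ vanishing outside $\Omega$, we have
$$(\rho,G_\kappa^\Omega\rho)=\sup_{u\in H^1(\Omega)}\left\{2\int\rho u-\int_\Omega|Du|^2\right\}.\tag{2.1}$$
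The theorem follows from two statements about this quantity. In both, $\Omega_0$ and $\Omega_1$ are bounded open convex sets, and $\rho\in L^2(\mathbb R^d)$ is not zero and vanishes almost everywhere outside $\Omega_0\cap\Omega_1$.

**Proposition 2.1.** *Let $\Omega_t=(1-t)\Omega_0+t\Omega_1$. Then $t\mapsto\log(\rho,G_\kappa^{\Omega_t}\rho)$ is convex on $[0,1]$.*

**Proposition 2.2.** *Let $\rho\ge0$. If $G_\kappa^{\Omega_0}\rho=G_\kappa^{\Omega_1}\rho$ on a subset of $\Omega_0\cap\Omega_1$ of positive measure, then $\Omega_0=\Omega_1$.*

*Proof of Theorem 1.2.* Let $a_s=(1-s)a_0+sa_1$ and $\Omega_s=\Omega-a_s$. Suppose that $E(a_t)\le\min\{E(a_0),E(a_1)\}$ for some $0<t<1$. A constant trial function shows that $E(a_t)<0$, so we can set $\kappa^2=-E(a_t)$.

Let $u>0$ be the Neumann ground state of $-\Delta+q$ on $\Omega_t$, and define
$$\rho=|q|u,\qquad u_s=G_\kappa^{\Omega_s}\rho,\qquad F(s)=(\rho,u_s).$$
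The eigenvalue equation says that $u_t=u$, and thus $F(t)=\int|q|u^2$. For $s\in\{0,1\}$, the inequality $E(a_s)\ge-\kappa^2$ gives
$$\int|q|u_s^2\le\int_{\Omega_s}|Du_s|^2=F(s).$$
Consequently,
$$0\le\int|q|(u_s-u)^2=\int|q|u_s^2-2F(s)+F(t)\le F(t)-F(s).\tag{2.2}$$

The function $F$ is convex by Proposition 2.1, so (2.2) forces $F(0)=F(1)=F(t)$. Then (2.2) shows that $u_0=u_1$ almost everywhere on $\{q\ne0\}$. Proposition 2.2 gives $\Omega-a_0=\Omega-a_1$, which is impossible because $\Omega$ is bounded. ∎

### 2.1 Proof of Proposition 2.1

We first soften the walls, replacing the characteristic function of $\Omega_t$ by a weight $e^{-V(t,x)}$. The second derivative in $t$ is then the sum of a term without a sign and the gain from adapting the trial function. Convexity of $V$ will show that the gain is large enough.

Let $V$ be a smooth convex function on $\mathbb R^{1+d}$ whose derivatives of order at least one are bounded. Dots denote derivatives in $t$. We write $V_j$, $V_{jl}$ and $\dot V_j$ for derivatives in $x$, with the convention that these vanish if an index is $0$.

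Let $d\mu=e^{-V(t,x)}dx$. We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, also for vector-valued functions. Since $\dot V$ is bounded, the space
$$\mathcal H=\{u\in H^1_{\rm loc}(\mathbb R^d):\ \|Du\|<\infty\}$$
does not depend on $t$. Let $\Pi$ be the orthogonal projection in $L^2(\mu;\mathbb R^{d+1})$ onto the closed subspace $D\mathcal H$.

The following estimate is proved at the end of this subsection.

**Lemma 2.3.** *Let $u\in\mathcal H$ and $X=\dot V\,Du$. Then*
$$\|X-\Pi X\|^2\le\int\ddot V\,|Du|^2\,d\mu .$$

*Proof of Proposition 2.1.* Define
$$F_V(t)=\sup_{u\in\mathcal H}\left\{2\int\rho u\,dx-\int|Du|^2e^{-V(t,x)}dx\right\}.$$
The maximizer $u=u(t)$ is determined by
$$\langle Du,Dv\rangle=\int\rho v\,dx\qquad\text{for all }v\in\mathcal H,\tag{2.3}$$
and $F_V=\|Du\|^2$. The left side of (2.3) is a coercive form on $\mathcal H$ that depends smoothly on $t$ in norm. Hence $u(t)$ is smooth in $t$.

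Let $X=\dot VDu$, which is located where the walls move. Differentiating (2.3) gives $\langle D\dot u,Dv\rangle=\langle X,Dv\rangle$, that is, $D\dot u=\Pi X$. Therefore
$$\dot F_V=\int\rho\dot u\,dx=\langle\Pi X,Du\rangle=\int\dot V|Du|^2d\mu,$$
and
$$\ddot F_V=\int\ddot V|Du|^2d\mu-\|X\|^2+2\|\Pi X\|^2.\tag{2.4}$$
The last term is the gain described in the introduction, since
$$\|\Pi X\|^2=\sup_{v\in\mathcal H}\left\{2\langle X,Dv\rangle-\|Dv\|^2\right\}.$$
By Lemma 2.3, the first two terms in (2.4) add up to at least $-\|\Pi X\|^2$. With the Schwarz inequality we obtain
$$\ddot F_V\ge\|\Pi X\|^2\ge\frac{\langle\Pi X,Du\rangle^2}{\|Du\|^2}=\frac{\dot F_V^2}{F_V}.$$
Thus $\log F_V$ is convex.

It remains to make the walls hard. The set
$$\mathcal C=\{(t,x):\ 0\le t\le1,\ x\in\overline{\Omega_t}\}$$
is compact and convex. Let $V^{(n)}$ be the convolution of $n\operatorname{dist}(\cdot,\mathcal C)$ with a smooth probability density supported in the ball of radius $n^{-2}$. This function has the properties required of $V$, and
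$$|V^{(n)}-n\operatorname{dist}(\cdot,\mathcal C)|\le1/n.$$
By Lemma A.1(i), $F_{V^{(n)}}(t)\to(\rho,G_\kappa^{\Omega_t}\rho)>0$ for every $t\in[0,1]$. Convexity of the logarithm passes to the limit. ∎

*Proof of Lemma 2.3.* The formal adjoints of the $D_j$ in $L^2(\mu)$ are $D_0^*=\kappa$ and $D_j^*=-\partial_j+V_j$ for $j\ge1$. They satisfy
$$[D_j,D_l]=[D_j^*,D_l^*]=0,\qquad[D_l,D_j^*]=V_{jl}.\tag{2.5}$$
All indices run from $0$ to $d$. For $Z\in C_c^\infty(\mathbb R^d;\mathbb R^{d+1})$, define
$$\omega_{jk}=D_jZ_k-D_kZ_j,\qquad Y_k=\sum_jD_j^*\omega_{jk}.$$
Since $\omega$ is antisymmetric, $\sum_kD_k^*Y_k=0$. Hence $Y$ is orthogonal to $D\mathcal H$. We shall estimate $\langle X,Y\rangle$, and then show that these fields $Y$ are dense in $(D\mathcal H)^\perp$.

By (2.5),
$$\|Y\|^2=\sum_{j,k,l}\langle D_l\omega_{jk},D_j\omega_{lk}\rangle+\sum_{j,k,l}\int V_{jl}\,\omega_{jk}\omega_{lk}\,d\mu .$$
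The definition of $\omega$ gives $D_l\omega_{jk}-D_j\omega_{lk}=D_k\omega_{jl}$. Squaring this identity and summing over all indices shows that the first sum equals $\frac12\sum_{j,k,l}\|D_l\omega_{jk}\|^2\ge0$. Therefore
$$\sum_{j,k,l}\int V_{jl}\,\omega_{jk}\omega_{lk}\,d\mu\le\|Y\|^2.\tag{2.6}$$

Next, we have $\dot VD_j^*\omega_{jk}=D_j^*(\dot V\omega_{jk})+\dot V_j\omega_{jk}$. By antisymmetry, $\sum_{j,k}D_k^*D_j^*(\dot V\omega_{jk})=0$. Hence
$$\langle X,Y\rangle=\sum_{j,k}\int D_ku\;\dot V_j\,\omega_{jk}\,d\mu .$$
The Hessian of $V$ in the variables $(t,x)$ is non-negative, so for each $k$
$$\Big(\sum_j\dot V_j\omega_{jk}\Big)^2\le\ddot V\sum_{j,l}V_{jl}\,\omega_{jk}\omega_{lk}.$$
Together with the Schwarz inequality and (2.6), this yields
$$|\langle X,Y\rangle|\le\Big(\int\ddot V|Du|^2d\mu\Big)^{1/2}\|Y\|.\tag{2.7}$$

For the density, let $U\in(D\mathcal H)^\perp$ be orthogonal to all the fields $Y$. In the sense of distributions,
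$$\sum_jD_j^*U_j=0,\qquad\sum_jD_j^*(D_jU_k-D_kU_j)=0 .$$
By (2.5), these equations combine to
$$(-\Delta+\nabla V\cdot\nabla+\kappa^2)U_k+\sum_jV_{jk}U_j=0 .$$
Thus $U$ is smooth, by elliptic regularity. Multiply by $\zeta^2U_k$ with $\zeta\in C_c^\infty(\mathbb R^d)$, sum over $k$ and integrate against $\mu$. Since $(V_{jk})\ge0$, we find
$$\kappa^2\int\zeta^2|U|^2d\mu\le\int|\nabla\zeta|^2|U|^2d\mu .$$
Letting $\zeta\uparrow1$ with $\|\nabla\zeta\|_\infty\to0$ gives $U=0$.

The fields $Y$ form a linear space, which is thus dense in $(D\mathcal H)^\perp$. Taking the supremum in (2.7) over $\|Y\|\le1$ proves the lemma. ∎

### 2.2 Proof of Proposition 2.2

If the two solutions agree, they also satisfy the Neumann condition on the smaller domain $\Omega_0\cap\Omega_1$. No energy is then left for the remainder of $\Omega_0$ or $\Omega_1$.

*Proof of Proposition 2.2.* Let $u_j=G_\kappa^{\Omega_j}\rho$ and $\Omega'=\Omega_0\cap\Omega_1$. The difference $u_0-u_1$ solves $(-\Delta+\kappa^2)(u_0-u_1)=0$ on the connected set $\Omega'$, and is real analytic there. It vanishes on a set of positive measure, hence on all of $\Omega'$.

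On a bounded convex domain, the solution of the Neumann problem for $-\Delta+\kappa^2$ with right side in $L^2$ belongs to $H^2$ [7, Theorem 3.2.1.3]. Hence $u_j\in H^2(\Omega_j)$, and its normal derivative vanishes almost everywhere on $\partial\Omega_j$.

Every point of $\partial\Omega'$ lies on $\partial\Omega_0$ or on $\partial\Omega_1$. At almost every such point, $\Omega'$ has a unique supporting hyperplane, which is then also that of the larger domain. The normal derivative of $u_0=u_1$ therefore vanishes almost everywhere on $\partial\Omega'$. Green's formula on $\Omega'$ and on $\Omega_j$ gives
$$\int_{\Omega'}|Du_j|^2=\int\rho u_j=\int_{\Omega_j}|Du_j|^2 .$$
It follows that $u_j=0$ almost everywhere on $\Omega_j\setminus\Omega'$.

On the other hand, $u_j>0$ almost everywhere in $\Omega_j$, because $\rho\ge0$ is not zero. Thus $\Omega_0$ and $\Omega_1$ differ by a null set. Being open and convex, they coincide. ∎

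## 3 Uniform Convexity at Zero Energy

In this section we prove Theorems 1.4 and 1.5. At $\kappa=0$, the source $\rho$ is compensated by a uniform background that moves with the domain. The response to this motion is a linear function. It gives an explicit lower bound on the second derivative.

**Proposition 3.1.** *Let $\rho\in L^2(\mathbb R^d)$ have compact support and let $M=\int\rho$. Then*
$$a\mapsto(\rho_a,G_0\rho_a)-\frac{M^2}{2|\Omega|}|a|^2$$
*is convex on $\{a:\ a+\operatorname{supp}\rho\subset\overline\Omega\}$, where $\rho_a=\rho(\cdot-a)$.*

*Proof.* Fix $a$ and a unit vector $\theta$. Let $W$ be the mollification of $n\operatorname{dist}(\cdot,\Omega)$ on the scale $n^{-2}$, as in Section 2.1. Set
$$V(t,x)=W(x+a+t\theta),\qquad m=\int e^{-W}.$$
We keep the notation of Section 2.1, except that $\Pi$ now denotes the projection onto $\nabla\mathcal H$ in $L^2(\mu;\mathbb R^d)$. By the Poincaré inequality (A.1), $\mathcal H/\mathbb R$ is a Hilbert space with norm $\|\nabla u\|$.

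Let $u\in\mathcal H$ and $X=\dot V\nabla u$. We drop the zeroth component in Lemma 2.3 and let $\kappa\to0$, which gives
$$\|X-\Pi X\|^2\le\int\ddot V|\nabla u|^2d\mu .\tag{3.1}$$

Now define
$$\ell_t(u)=\int\rho u\,dx-\frac Mm\int u\,d\mu,\qquad\Phi_V(t)=\sup_{u\in\mathcal H}\left\{2\ell_t(u)-\|\nabla u\|^2\right\}.$$
Let $b=M\theta/m$. This constant vector field is the gradient of a linear function, which belongs to $\mathcal H$. Hence $\Pi b=b$. Since $\dot V=\theta\cdot\nabla V$, an integration by parts gives
$$\dot\ell_t(u)=\langle b,\nabla u\rangle,\qquad\ddot\ell_t(u)=-\langle b,\dot V\nabla u\rangle .$$

Let $u=u(t)$ be the maximizer. Differentiating its equation $\langle\nabla u,\nabla v\rangle=\ell_t(v)$ yields $\nabla\dot u=b+\Pi X$. As in (2.4), we obtain
$$\ddot\Phi_V=-2\langle b,X\rangle+\int\ddot V|\nabla u|^2d\mu-\|X\|^2+2\|b+\Pi X\|^2 .$$
With (3.1) and $\langle b,X\rangle=\langle b,\Pi X\rangle$, it follows that
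$$\ddot\Phi_V\ge-2\langle b,\Pi X\rangle-\|\Pi X\|^2+2\|b+\Pi X\|^2=\|b\|^2+\|b+\Pi X\|^2\ge\frac{M^2}{m}.$$

As $n\to\infty$, we have $m\to|\Omega|$. By Lemma A.1(ii), $\Phi_V(t)$ converges to $(\rho_{a+t\theta},G_0\rho_{a+t\theta})$ whenever $a+t\theta$ is admissible. The claim follows. ∎

*Proof of Theorem 1.4.* Denote the ground state energy by $E_\lambda(a)$, and let $\Phi(a)=(q_a,G_0q_a)$ and $M=\int q$. Since $0$ is a simple isolated eigenvalue of the Neumann Laplacian, perturbation theory gives
$$E_\lambda(a)=\frac{\lambda M}{|\Omega|}-\frac{\lambda^2}{|\Omega|}\Phi(a)+O(\lambda^3).\tag{3.2}$$
The ground state with mean value one is $u=1-\lambda w+O(\lambda^2)$ in $H^1(\Omega)$, where $w=G_0q_a$. Both expansions are uniform in $a\in A$.

Suppose that a minimizer $a$ is not a vertex. Then it lies in the relative interior of a face of $A$ of positive dimension, possibly $A$ itself. This face has a vertex $a+s_1\theta$ with $|\theta|=1$ and $s_1\ge s_0$, where $2s_0$ is the least distance between two vertices of $A$. Moreover, $a+s\theta\in A$ for all small $s$ of either sign.

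Using $u$ as a trial function at these positions, we see that $s\mapsto\lambda\int q_{a+s\theta}u^2$ has a minimum at $s=0$. This function is differentiable, as one sees by moving the translation onto $u$. Hence $\int q_a\,u\,\partial_\theta u=0$, and so
$$\int q_a\,\partial_\theta w=O(\lambda).$$

The variational principle for $G_0$ gives
$$\Phi(a+s\theta)\ge\Phi(a)+2\int(q_{a+s\theta}-q_a)w,$$
with equality at $s=0$. Thus $2\int q_a\partial_\theta w$ is a subgradient of $s\mapsto\Phi(a+s\theta)$ at $s=0$. Proposition 3.1 now implies
$$\Phi(a+s_1\theta)\ge\Phi(a)+\frac{M^2s_0^2}{2|\Omega|}-O(|\lambda|).$$
By (3.2), $E_\lambda(a+s_1\theta)<E_\lambda(a)$ for small $\lambda\neq0$, which is a contradiction. ∎

*Proof of Theorem 1.5.* The function $S_\kappa$ solves $(-\Delta+\kappa^2)S_\kappa=c$ in each of its two variables, where $c=0$ for $\kappa>0$ and $c=-|\Omega|^{-1}$ for $\kappa=0$. Adding the two equations gives an elliptic equation on $\Omega\times\Omega$. Hence $S_\kappa$ and $R_\kappa$ are real analytic.

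Let $\rho^\varepsilon$ be the uniform probability density on the ball of radius $\varepsilon$ about the origin. Then
$$R_\kappa(a)=\lim_{\varepsilon\to0}\Big[(\rho_a^\varepsilon,G_\kappa\rho_a^\varepsilon)-(\rho^\varepsilon,\Gamma_\kappa*\rho^\varepsilon)\Big],$$
and the subtracted term does not depend on $a$. For $\kappa>0$, Proposition 2.1 applied to translates of $\Omega$ shows that $R_\kappa$ is convex. For $\kappa=0$, Proposition 3.1 gives $\nabla^2R_0\ge|\Omega|^{-1}\mathbb I$.

We claim that $R_\kappa(a)\to\infty$ as $\delta=\operatorname{dist}(a,\partial\Omega)\to0$. By convexity, $\Omega$ is contained in a half-space whose boundary has distance $\delta$ from $a$. The supremum (2.1) decreases when $\Omega$ is replaced by this half-space, whose Green function is given by reflection. For $\kappa>0$, we conclude that
$$R_\kappa(a)\ge\Gamma_\kappa(2\delta)\to\infty,$$
where we write $\Gamma_\kappa$ as a function of the radius.

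For $\kappa=0$, take $\varepsilon=\delta/2$. The function $S_0(x,y)-(|x|^2+|y|^2)/(2d|\Omega|)$ is harmonic in each variable, so the mean value property gives
$$R_0(a)=(\rho_a^\varepsilon,G_0\rho_a^\varepsilon)-(\rho^\varepsilon,\Gamma_0*\rho^\varepsilon)+O(\delta^2).$$
By the spectral theorem, $(\rho_a^\varepsilon,G_0\rho_a^\varepsilon)\ge(\rho_a^\varepsilon,G_1\rho_a^\varepsilon)-|\Omega|^{-1}$. The comparison with the half-space then yields
$$R_0(a)\ge\Gamma_1(3\delta)-\big(\rho^\varepsilon,(\Gamma_0-\Gamma_1)*\rho^\varepsilon\big)-O(1).$$
The middle term is $O(1)$ for $d=2$ and $o(\delta^{2-d})$ for $d\ge3$. This proves the claim.

On every chord of $\Omega$, the function $R_\kappa$ is convex, analytic and unbounded. It is therefore not affine on any subinterval, and hence strictly convex. It attains its minimum in $\Omega$, and this minimum is its only critical point. ∎

## A Appendix

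### A.1 Explicit examples

For $\Omega=(0,L)$ and $\kappa>0$, one has
$$G_\kappa(a,a)=\frac{\cosh(\kappa a)\cosh(\kappa(L-a))}{\kappa\sinh(\kappa L)}.$$
Since $\log\cosh$ and $-\log\sinh$ are convex, the logarithm of this expression is jointly convex in $(a,L)$. This is Proposition 2.1 for a point source. The well $-\alpha\delta(x-a)$ has ground state energy $-\kappa^2$, where $\alpha G_\kappa(a,a)=1$. The energy is largest at $a=L/2$ and decreases towards both ends.

For the unit disc, the method of images gives
$$R_0(a)=-\frac1{2\pi}\log(1-|a|^2)+\frac{|a|^2}{2\pi}+\text{const}.$$
Here $\nabla^2R_0(0)=2|\Omega|^{-1}\mathbb I$. The constant in Theorem 1.5 is therefore optimal up to at most a factor of two.

### A.2 Technical details

We use the following Poincaré inequality [3]. For every log-concave probability density $\nu$ on $\mathbb R^d$ and every $u\in H^1_{\rm loc}(\mathbb R^d)$,
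$$\inf_{c\in\mathbb R}\int(u-c)^2\nu\le C_d\Big(\int|x|^2\nu\Big)\int|\nabla u|^2\nu .\tag{A.1}$$

**Lemma A.1.** *Let $\Omega$ be bounded, open and convex, and let $\rho\in L^2(\mathbb R^d)$ vanish outside $\Omega$. Let $w_n>0$ be smooth log-concave functions with*
$$e^{-1/n}\chi_\Omega\le w_n\le Ce^{-|x|},\qquad w_n\to\chi_\Omega\ \text{almost everywhere}.$$
*For $\kappa\ge0$, define*
$$\|f\|_n^2=\sup_u\left\{2\int fu-\int\left(|\nabla u|^2+\kappa^2u^2\right)w_n\right\},$$
*where $u$ runs over the functions with $u,\nabla u\in L^2(w_n\,dx)$.*

*(i) If $\kappa>0$, or if $\kappa=0$ and $\int\rho=0$, then $\|\rho\|_n^2\to(\rho,G_\kappa\rho)$.*

*(ii) If $\kappa=0$, $M=\int\rho$ and $m_n=\int w_n$, then $\|\rho-Mw_n/m_n\|_n^2\to(\rho,G_0\rho)$.*

The weights used in Sections 2.1 and 3 satisfy these hypotheses, by their construction from the distance function.

*Proof.* (i) In both cases $(\rho,G_\kappa\rho)$ is given by (2.1). The lower bound on $w_n$ implies $\|\rho\|_n^2\le e^{1/n}(\rho,G_\kappa\rho)$. Conversely, restrictions of functions in $C_c^\infty(\mathbb R^d)$ are dense in $H^1(\Omega)$. Inserting such a function and using dominated convergence gives $\liminf_n\|\rho\|_n^2\ge(\rho,G_\kappa\rho)$.

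(ii) Since $G_0$ annihilates constants, part (i) gives
$$\big\|\rho-M\chi_\Omega/|\Omega|\big\|_n^2\to(\rho,G_0\rho).$$
Let $f_n=\chi_\Omega/|\Omega|-w_n/m_n$, which has integral zero. The densities $w_n/m_n$ have uniformly bounded second moments. By (A.1) and the Schwarz inequality,
$$\|f_n\|_n^2\le C'\int f_n^2/w_n$$
with $C'$ independent of $n$. The right side tends to zero by dominated convergence. The triangle inequality for $\|\cdot\|_n$ completes the proof. ∎
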